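\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vep}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\emp}{\textbf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The G\"artner--Ellis Theorem beyond the convex hull: Envelopes, thresholds, applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The G\"artner--Ellis Theorem uses the leading exponential order of a generating function, and so cannot see more than the convex hull of a rate function $I$. We determine what can be seen when the generating function is known, at real arguments only, with a relative error $\E^{-\gamma n}$.

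The first part of the paper shows, in any finite dimension, that the convex hull is then replaced by a plurisubharmonic envelope $I_\gamma$. Two rate functions can arise from generating functions that agree at this precision if and only if they have the same envelope. This gives a sharp threshold of precision for the large deviation principle to hold at a given continuity point of $I$, whether or not $I$ is convex there.

The second part calculates thresholds. For the standard nonconvex example, a mixture of two Gaussian sample means centered at $\pm1$, the rate function is determined for $|s|>a$ and undetermined for $|s|<a$, where $a=\int_{\sqrt{2\gamma}}^\infty t\,\D t/\sinh(\pi t/2)$. For bounded random variables, the general results apply to an arbitrarily small window of real arguments.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to extend the G\"artner--Ellis Theorem (GE Theorem for short) to nonconvex rate functions. This theorem \cite{gartner,ellis} is the main tool of Touchette's lecture notes \cite{notes}, both for deriving large deviation principles (LDPs) and for estimating them numerically. It starts from the generating function of a random variable $S_n$ and its scaled logarithm,
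\be
W_n(k)=E[\E^{nk\cdot S_n}],\qquad \lambda(k)=\lim_{n\to\infty}\frac1n\ln W_n(k),
\ee
and gives the rate function as the Legendre--Fenchel transform of $\lambda$ when $\lambda$ is finite and differentiable.

No theorem based on $\lambda$ alone can produce a nonconvex rate function, since rate functions with the same convex hull have the same $\lambda$. The known remedies, reviewed in Sec.~\ref{secother}, call for other data, such as expectations of nonlinear exponentials or values of $W_n$ at complex $k$.

Here we keep the real function $W_n(k)$ and ask how precisely it has to be known. The answer is that exponential precision is needed, with an exponent given by an obstacle problem. The hypothesis of our extension is thus stronger than that of the GE Theorem, and we prove that its exponent cannot be lowered.

Section~\ref{sectheory} states the results, starting with an example, and Sec.~\ref{secproofs} proves them. Section~\ref{secapp} solves the obstacle problem in two cases and draws the consequences for numerical work. One construction from complex analysis is given in the appendix. A few exercises, rated on Knuth's scale as in \cite{notes}, come at the end; no proof depends on them.

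\section{Basic elements of the theory}
\label{sectheory}

\subsection{An example of a nonconvex rate function}

Consider the random variable of Exercise~3.6.2 of \cite{notes},
\be
S_n=Y+\frac1n\sum_{i=1}^nX_i,
\ee
where $Y=\pm1$ with probability $\frac12$, the $X_i$'s are standard Gaussian, and all are independent. Its generating function and rate function are
\be
W_n(k)=\cosh(nk)\,\E^{nk^2/2},\qquad I(s)=\tfrac12(|s|-1)^2.
\label{eqmix}
\ee
The transform of $\lambda(k)=|k|+k^2/2$ vanishes on $[-1,1]$, so $\lambda$ yields $I(s)$ only for $|s|\geq1$.

Suppose that all we know about some other random variable is that its generating function equals
\be
\cosh(nk)\,\E^{nk^2/2}\,\big(1+O(\E^{-\gamma n})\big),
\label{eqmixhyp}
\ee
uniformly on bounded sets of real $k$. Where must it have the rate function $I$?

We will find that it must for $|s|>a(\gamma)$ and need not for $|s|<a(\gamma)$, where
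\be
a(\gamma)=\int_{\sqrt{2\gamma}}^\infty\frac{t\,\D t}{\sinh(\pi t/2)}.
\label{eqa}
\ee
Notice that $a(0)=1$, which is the range obtained from $\lambda$. Notice also that $a(\gamma)$ never vanishes. This is so even though, for $\gamma>2$, both exponentials in $\cosh(nk)$ stand above the error for all $|k|\leq1$, that is, for all the slopes of $I$ on $[-1,1]$.

\subsection{Close generating functions}

We consider probability laws on a set $\Delta\subset\reals^d$, whose generating functions are known on a \emp{window} $K\subset\reals^d$. Two settings are treated together:
\begin{itemize}
\item \emp{Full window:} $\Delta=K=\reals^d$.
\item \emp{Bounded variables:} $\Delta$ is compact and $K$ is any open convex set containing $0$.
\end{itemize}
The letter $C$ always stands for a compact convex subset of $K$ containing $0$.

By a \emp{rate function} we mean a lower semicontinuous (lsc for short) function $I:\reals^d\to[0,\infty]$, infinite outside $\Delta$, such that $\inf I=0$ and $I(x)/|x|\to\infty$ as $|x|\to\infty$. A sequence $\mu_n$ of laws on $\Delta$, with generating functions $W_n^\mu$, \emp{has rate} $I$ if it satisfies the LDP with rate function $I$ and $\limsup\frac1n\ln W^\mu_n(k)<\infty$ for all $k\in\reals^d$.\footnote{The LDP is meant in its rigorous form, with a lower bound for open sets and an upper bound for closed sets \cite{dz}.} Varadhan's Theorem \cite[Thm.~4.3.1]{dz} and convexity then give
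\be
\frac1n\ln W^\mu_n(k)\to\lambda(k)=\sup_x\{k\cdot x-I(x)\}
\ee
uniformly on compact sets.

For $\gamma>0$, two sequences $\mu_n$ and $\nu_n$ of laws on $\Delta$ are called \emp{$\gamma$-close} if, for every $C$,
\be
\sup_{k\in C}\left|\frac{W_n^\nu(k)}{W_n^\mu(k)}-1\right|\leq\E^{-\gamma n+o(n)}.
\label{eqclose}
\ee
This relation is symmetric. If $\mu_n$ has a rate, it implies in both settings that $\limsup\frac1n\ln W^\nu_n(k)<\infty$ for all $k$, and so that $\nu_n$ is exponentially tight.

\subsection{The envelope of a rate function}

The information contained in $\lambda$ is described by the functions
\be
h_C(x)=\max_{k\in C}\{k\cdot x-\lambda(k)\}.
\ee
Put $h=\sup_Ch_C$ on $\Delta$ and $h=\infty$ elsewhere. Then $0\leq h_C\leq h\leq I$ and $h(x)/|x|\to\infty$. For the full window, $h$ is the convex hull of $I$.

Recall that a continuous function on $\cplx^d$ is \emp{plurisubharmonic} (psh for short) if it is subharmonic on every complex line. Convex functions of $\re z$ are psh, as is $\max\{0,\ln|f|\}$ for $f$ entire. We call a continuous psh function $u:\cplx^d\to\reals$ \emp{$\gamma$-admissible} for $I$ if, for some $C$ and all $x,y\in\reals^d$,
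\be
u(x)\leq I(x),\qquad u(x+iy)\leq\gamma+h_C(x).
\label{eqadm}
\ee
The \emp{envelope} of $I$ is
\be
I_\gamma(x)=\sup\{u(x): u\text{ is $\gamma$-admissible for }I\},\qquad x\in\Delta,
\ee
with $I_\gamma=\infty$ outside $\Delta$.

The envelope is lsc and increases with $\gamma$. Since $h_C(\re z)$ is admissible,
\be
h\leq I_\gamma\leq\min\{I,h+\gamma\}.
\label{eqsand}
\ee
Hence $I_0=h$, and $I_\gamma$ is a rate function with the same $\lambda$ as $I$ on $K$. The \emp{threshold} of a point $s$ with $I(s)<\infty$ is
\be
\gamma^*(s)=\inf\{\gamma>0:I_\gamma(s)=I(s)\},
\ee
with $\inf\emptyset=\infty$. It vanishes where $I=h$ and is at least $I(s)-h(s)$ elsewhere.

\subsection{The extended G\"artner--Ellis Theorem}

Our first result says that the envelope is exactly the part of a rate function that survives a relative error $\E^{-\gamma n}$.

\begin{theorem}\label{thmclass}
Let $I$ and $J$ be rate functions and let $\gamma>0$. There exist $\gamma$-close sequences with rates $I$ and $J$ if and only if $I_\gamma=J_\gamma$.
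\end{theorem}

The second result is used in the manner of the GE Theorem: it proves an LDP for a sequence $\nu_n$ of which only the generating function is known. To state its converse, call a sequence with rate $I$ \emp{regular} if $D=\{I<\infty\}$ is closed and convex with nonempty interior, $I$ is continuous on $D$, and the laws have densities $p_n$ with $-\frac1n\ln p_n\to I$ uniformly on compact subsets of $D$. The mixture (\ref{eqmix}) is regular.

\begin{theorem}\label{thmge}
Let $\mu_n$ have rate $I$ and let $\gamma>0$.
\begin{itemize}
\item[(a)] If $\nu_n$ is $\gamma$-close to $\mu_n$, then for every closed set $A$,
\be
\limsup_{n\to\infty}\frac1n\ln\nu_n(A)\leq-\inf_AI_\gamma.
\ee
\item[(b)] Suppose in addition that $I(s)<\infty$, that the restriction of $I$ to $\{h<\infty\}$ is continuous at $s$, and that $\gamma>\gamma^*(s)$. Then the open balls $B(s,r)$ satisfy
\be
\lim_{r\to0}\liminf_{n\to\infty}\frac1n\ln\nu_n(B(s,r))=
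\lim_{r\to0}\limsup_{n\to\infty}\frac1n\ln\nu_n(B(s,r))=-I(s).
\label{eqlocal}
\ee
\item[(c)] If $\mu_n$ is regular, every rate function $J$ with $I_\gamma\leq J\leq I$ is the rate of a sequence $\gamma$-close to $\mu_n$.
\end{itemize}
\end{theorem}

Taking $J=I_\gamma$ in (c) shows that (a) cannot be improved, and that (\ref{eqlocal}) can fail whenever $\gamma<\gamma^*(s)$. If (b) applies at every point of $\{h<\infty\}$, then $\nu_n$ satisfies the full LDP with rate function $I$. We do not decide the lower bound in the borderline case $\gamma=\gamma^*(s)$.

\subsection{Other methods}
\label{secother}

The closest earlier results can be grouped as follows.
\begin{itemize}
\item \emp{Weaker conditions on $\lambda$:} Without differentiability, the GE lower bound still holds at exposed points \cite[Thm.~2.3.6]{dz}. Comman \cite{comman} relaxes differentiability further, and Borovkov \cite{borovkov} removes the integrability assumptions for the local LDP. In these results the rate is a Legendre--Fenchel transform, and so is convex.

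\item \emp{Nonlinear tilts:} Bryc's Theorem \cite[Thm.~4.4.2]{dz} and the generalized canonical ensembles of Costeniuc, Ellis, Touchette and Turkington \cite{cett} reach nonconvex rate functions from $E[\E^{ng(S_n)}]$ with $g$ nonlinear. Their replacement of supporting lines by supporting parabolas is a forerunner of our admissible functions. Section~\ref{secwindow} compares the two.

\item \emp{Subdominant terms:} The idea that subdominant terms of $W_n$ carry the nonconvex part of $I$ appears in Touchette \cite{methods}, through metastable branches and complex Laplace inversion. See also Touchette, Harris and Tailleur \cite{poles}. Theorems~\ref{thmclass} and \ref{thmge} say how far this idea remains valid with an unknown remainder that is bounded only at real $k$.

\item \emp{Stable extrapolation:} Brown and Grabovsky \cite{bg} find the optimal error for extrapolating the Laplace transform of a positive measure. Batenkov, Demanet and Mhaskar \cite{bdm} treat entire functions using weighted potential theory. These works estimate values of the transform, rather than exponentially small masses of the measure.
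\end{itemize}

Several of our tools are classical. The duality between measures and test functions comes from the Markov moment problem \cite{kn}. Psh envelopes, Fekete points and Bernstein--Markov inequalities come from weighted polynomial approximation \cite{siciak,st,bbw}. The envelope defined by (\ref{eqadm}), its role in large deviations and the thresholds derived from it are, to our knowledge, new.

\section{From generating functions to rate functions}
\label{secproofs}

In this section $\lambda$ is fixed on $K$, and with it $h_C$ and $h$. For any lsc function $F\geq h$, we define admissibility and $F_\gamma$ by replacing $I$ with $F$ in the first inequality of (\ref{eqadm}).

\subsection{The upper bound}

The upper bound of the GE Theorem comes from Markov's inequality applied to one exponential. We apply it to a signed mixture of exponentials, provided by the following lemma, which is proved in Appendix~\ref{apptest}.

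\begin{lemma}\label{lemtest}
Let $u$ be $\gamma$-admissible for $I$, let $s\in\reals^d$ and let $\vep>0$. There are an integer $m\geq1$ and a finite signed measure $\rho$ on some $C$ such that $f(x)=\int\E^{mk\cdot x}\rho(\D k)$ satisfies
\be
0\leq f\leq\E^{m(I+\vep)}\ \text{ on }\reals^d,\qquad f(s)=\E^{mu(s)},\qquad
\int\E^{m\lambda}\,\D|\rho|\leq\E^{m(\gamma+\vep)}.
\ee
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmge}(a)]
Take $f$ as in the lemma and put $j=\lfloor n/m\rfloor$. The function $f^j$ is the integral against $\rho(\D k_1)\cdots\rho(\D k_j)$ of $\E^{nk\cdot x}$, where $k=\frac mn\sum_ik_i$. By convexity and $\lambda(0)=0$, we have $k\in C$ and $n\lambda(k)\leq m\sum_i\lambda(k_i)$. Therefore (\ref{eqclose}) gives
\be
\left|\int f^j\,\D\nu_n-\int f^j\,\D\mu_n\right|
\leq\E^{-\gamma n+o(n)}\left(\int\E^{m\lambda}\,\D|\rho|\right)^j\leq\E^{\vep n+o(n)}.
\ee

The function $g=\max\{0,\frac1m\ln f\}$ is continuous, grows at most linearly, and satisfies $g\leq I+\vep$. By Varadhan's Theorem,
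\be
\int f^j\,\D\mu_n\leq\int\E^{ng}\,\D\mu_n\leq\E^{\vep n+o(n)}.
\ee
Since $f\geq\E^{m(u(s)-\vep)}$ on a ball $B$ about $s$, it follows that
\be
\limsup_{n\to\infty}\frac1n\ln\nu_n(B)\leq-u(s)+2\vep.
\ee
Here $u$ and $\vep$ are arbitrary. A finite covering gives the bound for compact subsets of $\Delta$, and exponential tightness extends it to closed sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclass}, ``only if'']
Let $\mu_n$ and $\nu_n$ be $\gamma$-close with rates $I$ and $J$. They have the same $\lambda$ on $K$, and the bound just proved gives $J\geq I_\gamma$. Every function admissible for $I$ is thus admissible for $J$, so $I_\gamma\leq J_\gamma$. Equality follows by symmetry.
\end{proof}

Both proofs remain valid when $n$ runs along a subsequence.

\subsection{The lower bound}

The lower bound rests on a perturbation. If an admissible function stays below $F$ near $s$, and some precision is left unused, then the function can be raised at $s$. We write $Q(s,r)$ for the open cube with center $s$ and half-side $r$.

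\begin{lemma}\label{lempeak}
Let $s\in\reals^d$ and $r,\kappa>0$. There is a continuous psh function $v$ such that $v(s)=r$, $v\leq r$ on $Q(s,r)$, $v\leq\kappa h$ on the rest of $\reals^d$, and $v(z)\leq c+\kappa h_C(\re z)$ on $\cplx^d$ for some constant $c\geq0$ and some $C$.
\end{lemma}

\begin{proof}
Choose $R\geq2r$ such that $r+7d|x-s|_\infty\leq\kappa h(x)$ whenever $|x-s|_\infty\geq R$. For $L\geq R$, put
\be
\phi(z)=\frac{\sinh(z/L)}{\sinh(R/L)},\qquad b=\phi(r)^2,
\ee
so that $r/(2R)\leq\sqrt b\leq1/2$. Let $G$ be the Green function of $\cplx\setminus[b,1]$ with pole at infinity,
\be
G(\zeta)=\ln\big|w+\sqrt{w^2-1}\big|,\qquad w=\frac{2\zeta-1-b}{1-b}.
\ee
It is continuous and subharmonic on $\cplx$, decreases on $[0,b]$ and vanishes on $[b,1]$. Moreover,
\be
G(0)=\ln\frac{1+\sqrt b}{1-\sqrt b}\geq\frac rR,\qquad 0\leq G(\zeta)\leq3+\ln\max\{1,|\zeta|\}.
\ee

Define $p(z)=R\,[G(\phi(z)^2)-G(0)]$. Then $p(0)=0$, and for real $t$ we have $p(t)\leq0$ if $|t|\leq R$ and $p(t)\leq-r$ if $r\leq|t|\leq R$. If $|t|\geq R$, then $|\phi(t)|\leq(|t|/R)\E^{|t|/L}\leq\E^{2|t|/R}$. Thus $p(t)\leq7|t|$ for all real $t$. It follows that
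\be
v(z)=r+\sum_{j=1}^dp(z_j-s_j)
\ee
has the first three properties.

For complex $z$, we have $|\phi(z)|\leq(L/R)\E^{|\re z|/L}$, and so $p(z)\leq c_L+(2R/L)|\re z|$ for a constant $c_L$. If $C$ is a ball of radius $\sigma$ about $0$, then $h_C(x)\geq\sigma|x|-\max_C\lambda$. The last property therefore holds once $2R\sqrt d/L\leq\kappa\sigma$.
\end{proof}

\begin{lemma}\label{lemcontact}
Let $F\geq h$ be lsc, $0\leq\gamma'<\gamma$, $F_\gamma(s)<\infty$ and $r>0$. There is an $\vep>0$ with the following property. If $u$ is $\gamma'$-admissible for $F$ and $u(s)\geq F_\gamma(s)-\vep$, then $F(x)\leq u(x)+r$ for some $x\in Q(s,r)$.
\end{lemma}

\begin{proof}
Take $v$ and $c$ from Lemma~\ref{lempeak} with $\kappa=r/(4+4F_\gamma(s))$. Choose $0<\eta\leq\frac12$ such that $\eta\kappa\leq\frac12$ and $\eta c\leq\gamma-\gamma'$, and set $\vep=\eta r/2$. Suppose that $F>u+r$ on the whole cube, and put
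\be
w=(1-\eta\kappa)u+\eta v.
\ee
On the cube, $w\leq(1-\eta\kappa)(F-r)+\eta r\leq F$. On the rest of $\reals^d$, $w\leq(1-\eta\kappa)F+\eta\kappa h\leq F$. On $\cplx^d$, $w\leq\gamma'+\eta c+h_C(\re z)$ for $C$ large enough. Thus $w$ is $\gamma$-admissible for $F$. But
\be
w(s)\geq F_\gamma(s)-\vep-\eta\kappa F_\gamma(s)+\eta r\geq F_\gamma(s)+\eta r/4,
\ee
which contradicts the definition of $F_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmge}(b)]
Since $\nu_n$ is exponentially tight, each of its subsequences has a further subsequence with some rate $J$ \cite[Lemma~4.1.23]{dz}. It is enough to show that $J(s)=I(s)$ for every such $J$. We know that $J_\gamma=I_\gamma$, so $J(s)\geq J_\gamma(s)=I(s)$.

For the opposite inequality, fix $\gamma'$ with $\gamma^*(s)<\gamma'<\gamma$. There are $\gamma'$-admissible functions $u$ for $I$ with $u(s)$ arbitrarily close to $I(s)=J_\gamma(s)$. They are also $\gamma'$-admissible for $J$, because $u\leq I_\gamma\leq J$. For each $r>0$, Lemma~\ref{lemcontact} thus gives one such $u$ and a point $x_r\in Q(s,r)$ with
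\be
J(x_r)\leq u(x_r)+r\leq I(x_r)+r.
\ee
The first inequality shows that $h(x_r)<\infty$, so $I(x_r)\to I(s)$ as $r\to0$. Since $J$ is lsc, $J(s)\leq I(s)$.
\end{proof}

\subsection{Construction of close sequences}

We now prove the converse statements. The idea is to add mass of size $\E^{-nJ}$ to a background measure, and to cancel its effect on the generating function by adjusting the background. The next lemma allows one background to be used for two rate functions.

\begin{lemma}\label{lemmax}
If $\gamma>0$, $I_\gamma=J_\gamma$ and $M=\max\{I,J\}$, then $M_\gamma=I_\gamma$.
\end{lemma}

\begin{proof}
Clearly $M_\gamma\geq I_\gamma$. Suppose that some $u_0$ is $\gamma$-admissible for $M$ and that $t=\sup_{\reals^d}(u_0-I_\gamma)>0$. The supremum is attained at a point $s$, since $I_\gamma$ is lsc and grows faster than $u_0$.

The function $u=u_0-t$ is $\gamma'$-admissible for both $I$ and $J$, with $\gamma'=\max\{\gamma-t,0\}$, and $u(s)=I_\gamma(s)=J_\gamma(s)$. Apply Lemma~\ref{lemcontact} to $I$ and to $J$, and let $r\to0$. Lower semicontinuity gives $I(s)\leq u(s)$ and $J(s)\leq u(s)$. Hence $M(s)<u_0(s)$, a contradiction.
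\end{proof}

Fix an lsc function $F\geq h$, a set $C$ and a number $\vep>0$. Given a finite positive measure $\tau$ with compact support in $\Delta$, and a signed measure $\rho$ on $C$, write
\be
f_\rho(z)=\int\E^{nk\cdot z}\rho(\D k),\qquad
\|\rho\|=\int|f_\rho|\,\D\tau+\int\E^{n(\lambda-\gamma)}\,\D|\rho|.
\ee
If $\|\rho\|\leq1$, then
\be
|f_\rho(z)|\leq\E^{n[\gamma+h_C(\re z)]}.
\label{eqtube}
\ee
We call $\tau$ \emp{norming} if $\|\rho\|\leq1$ also implies $|f_\rho|\leq\E^{n(F+\vep)}$ on $\reals^d$.

\begin{lemma}\label{lemnorm}
For all large $n$, there is a norming measure $\tau$ with $\int\E^{nF}\D\tau\leq\E^{n\vep}$. If $\mu_n$ is regular with rate $F$, then its restriction to a suitable compact set is norming for all large $n$.
\end{lemma}

\begin{proof}
By (\ref{eqtube}), the required bound holds outside a fixed closed cube $Q$. Let $Q'$ be the closed unit neighborhood of $Q$. If $\|\rho\|\leq1$, then $|\rho|(C)\leq\E^{cn}$, where the constant $c$ can be chosen so that also $|k\cdot x|\leq c$ on $C\times Q'$. Truncate the Taylor series of $\E^{nk\cdot x}$ before degree $\ell=An$. This gives a real polynomial $P$ with
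\be
|f_\rho-P|\leq\E^{2cn}(\E c/A)^{An}\leq1\quad\text{on }Q',
\ee
provided the integer $A$ is large. The choice of $A$ does not depend on $n$ or $\rho$.

For the first claim, let $P_1,\ldots,P_N$ be a basis of the polynomials of degree at most $\ell$, regarded as functions on $Q\cap\{F<\infty\}$. Then $N\leq(\ell+1)^d$. (If this set is empty, take $\tau=0$.) Choose points $x_1,\ldots,x_N$ in this set at which
\be
|\det[P_i(x_j)]|\prod_j\E^{-nF(x_j)}
\ee
is at least half of its supremum, and put $\tau=\sum_j\E^{-nF(x_j)}\delta_{x_j}$. Cramer's rule gives, for $x$ in the same set,
\be
|P(x)|\,\E^{-nF(x)}\leq2\sum_j|P(x_j)|\,\E^{-nF(x_j)}\leq2(1+N).
\ee
Since $\int\E^{nF}\D\tau=N$ and $N$ grows polynomially in $n$, the claim follows.

For the second claim, let $\tau$ be the restriction of $\mu_n$ to $Q'$, so that $\int|P|\,\D\tau\leq2$. Cover $Q\cap D$ by finitely many compact convex sets $D'\subset Q'\cap D$ of positive volume, on each of which $F$ varies by at most $\vep/3$. For large $n$ and $x\in D'$, regularity gives
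\be
\int_{D'}|P(x')|\,\D x'\leq2\,\E^{n[F(x)+2\vep/3]}.
\ee
Let $x_0$ maximize $|P|$ on $D'$. The Markov inequality for polynomials, $\max|q'|\leq2\ell^2\max|q|$ on $[0,1]$, applied along segments from $x_0$, shows that $|P|\geq|P(x_0)|/2$ on $x_0+(D'-x_0)/(4\ell^2)$. Hence
\be
\max_{D'}|P|\leq\frac{2(4\ell^2)^d}{\mathrm{vol}(D')}\int_{D'}|P(x')|\,\D x'.
\ee
The prefactor is polynomial in $n$, which proves the claim.
\end{proof}

\begin{lemma}\label{lemsweep}
Let $\tau$ be norming, and let $\alpha$ be a positive measure with $\int\E^{n(F_\gamma+\vep)}\D\alpha\leq1$. There is a measurable function $\psi$ with $|\psi|\leq1$ such that
\be
\left|\int\E^{nk\cdot x}\,\D\alpha-\int\E^{nk\cdot x}\psi\,\D\tau\right|\leq\E^{n[\lambda(k)-\gamma]},\qquad k\in C.
\label{eqsweep}
\ee
\end{lemma}

\begin{proof}
The functions $k\mapsto\int\E^{nk\cdot x}\psi\,\D\tau$ with $|\psi|\leq1$ form a compact convex set of continuous functions on $C$, by equicontinuity and weak compactness. Its sum with the set $\{g:|g|\leq\E^{n(\lambda-\gamma)}\}$ is therefore closed and convex. If the generating function of $\alpha$ is not in this sum, the Hahn--Banach Theorem gives a signed measure $\rho$ with $\int f_\rho\,\D\alpha>\|\rho\|$. Scale it so that $\|\rho\|=1$.

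Since $\tau$ is norming and (\ref{eqtube}) holds, the function $\max\{0,\frac1n\ln|f_\rho|-\vep\}$ is $\gamma$-admissible for $F$. Thus $|f_\rho|\leq\E^{n(F_\gamma+\vep)}$ and $\int f_\rho\,\D\alpha\leq1$, a contradiction.
\end{proof}

To use these lemmas, let $J\geq F_\gamma$ be a rate function. Choose a countable dense subset $\{(s_j,J(s_j))\}$ of its graph over $\{J<\infty\}$, and a probability measure $\beta$ carried by the $s_j$'s that charges each of them. Let $C=C_n$ exhaust $K$ and let $\vep=\vep_n\to0$, slowly enough for Lemma~\ref{lemnorm} to apply. The measures
\be
\alpha_n^J=\E^{-n(J+\vep_n)}\beta
\ee
obey the large deviation lower bound with $J$ and satisfy the hypothesis of Lemma~\ref{lemsweep}. Denote by $\psi_n^J$ the function given by that lemma.

We will also use the following observation. If $\tilde\nu_n\geq\alpha_n^J$ and $\tilde\nu_n$ obeys the large deviation upper bound with $J$, then its total mass is $\E^{o(n)}$. Its normalization therefore satisfies the LDP with rate function $J$.

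\begin{proof}[Proof of Theorem~\ref{thmge}(c)]
Take $F=I$, let $\tau_n\leq\mu_n$ be the norming restriction, and put
\be
\tilde\nu_n=\mu_n-\psi^J_n\tau_n+\alpha^J_n.
\ee
Then $\alpha_n^J\leq\tilde\nu_n\leq\alpha_n^J+2\mu_n$. Since $J\leq I$, the normalization $\nu_n$ of $\tilde\nu_n$ has rate $J$. Inequality (\ref{eqsweep}), used at $k$ and at $0$, shows that $\nu_n$ is $\gamma$-close to $\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclass}, ``if'']
By (\ref{eqsand}), $I$ and $J$ have the same $\lambda$ on $K$. Take $F=\max\{I,J\}$, and let $\tau_n$ be norming with $\int\E^{nF}\D\tau_n\leq\E^{n\vep_n}$. By Lemma~\ref{lemmax}, both $I$ and $J$ lie above $F_\gamma$, so we can define
\be
\tilde\mu_n=(1-\psi_n^I)\tau_n+\alpha_n^I,\qquad
\tilde\nu_n=(1-\psi_n^J)\tau_n+\alpha_n^J.
\ee
The integrals $\int\E^{nI}\D\tilde\mu_n$ and $\int\E^{nJ}\D\tilde\nu_n$ are at most $\E^{o(n)}$. This gives the upper bounds for closed sets and for the generating functions, so the normalized measures have rates $I$ and $J$.

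By (\ref{eqsweep}), the generating functions of $\tilde\mu_n$ and $\tilde\nu_n$ differ by at most $2\E^{n(\lambda-\gamma)}$ on $C_n$. Both equal $\E^{n\lambda+o(n)}$ uniformly on each fixed $C$, so their ratio is $1+O(\E^{-\gamma n+o(n)})$ there. This includes $k=0$, and so remains true after normalization.
\end{proof}

\section{Applications of the theory}
\label{secapp}

We calculate two sets of thresholds for the full window in one dimension, and then turn to small windows and numerical estimation. In the first two subsections, $z=x+iy$ and the subscripts $x$ and $y$ denote partial derivatives. We use the \emp{extended maximum principle} \cite[Thm.~3.6.9]{ransford}: a subharmonic function that is bounded above on a domain with nonpolar boundary is nonpositive if its upper limit is nonpositive at all but finitely many boundary points, infinity being counted as one point.

\subsection{Mixture of Gaussian sample means}

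\begin{theorem}\label{thmmix}
For $I(s)=\frac12(|s|-1)^2$ and $\gamma>0$, we have $I_\gamma(s)=I(s)$ if and only if $|s|\geq a(\gamma)$, with $a(\gamma)$ given by (\ref{eqa}).
\end{theorem}

The claim made after (\ref{eqmixhyp}) follows from this result and Theorem~\ref{thmge}. For its negative half, apply part (c) with a slightly larger $\gamma$ to absorb the factor $\E^{o(n)}$.

\begin{proof}
Here $h(x)=\frac12\max\{|x|-1,0\}^2$. We construct the solution $U$ of the obstacle problem by a conformal map.

\medskip\noindent\emp{The map.} Put $T=\sqrt{2\gamma}$ and $q(t)=\cosh(\pi t/2)$. For $w$ in the open first quadrant, define
\be
\zeta(w)=\frac2\pi\arcsin w,\qquad
k(w)=\frac1\pi\int_0^Tt\left[\frac1{w-q(t)}+\frac1{w+q(t)}\right]\D q(t),
\ee
and $Z=\zeta+k$. The function $\zeta$ maps the quadrant onto $\{0<\re\zeta<1,\ \im\zeta>0\}$, with boundary values $\zeta(q(t))=1+it$. The function $k$ has negative imaginary part and vanishes at infinity. It extends continuously to the boundary except at $q(T)$, where it equals $-\frac T\pi\ln(w-q(T))+O(1)$.

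Integrating by parts and using $\int_0^\infty q\,\D t/(q^2-w^2)=(1-w^2)^{-1/2}$, we find
\be
Z'(w)=\frac2\pi\left[\frac{Tq(T)}{q(T)^2-w^2}+\int_T^\infty\frac{q(t)\,\D t}{q(t)^2-w^2}\right].
\label{eqzprime}
\ee
Thus $\im Z'>0$. Since the quadrant is convex, all difference quotients of $Z$ have positive imaginary part, and so $Z$ is injective.

By (\ref{eqzprime}) and $Z(0)=0$, the positive imaginary axis is mapped onto itself, and $[0,q(T))$ is mapped increasingly onto $[0,\infty)$. For $t>T$, the point $q(t)$ goes to $X(t)+it$, where $X(t)=1+k(q(t))$ decreases from $\infty$ to $1$. Call this curve $\Gamma$. Finally, $Z\to\infty$ as $w\to q(T)$ or $w\to\infty$. The image of the quadrant is therefore the domain bounded by the two half-axes and $\Gamma$:
\be
\Omega_+=\{x>0,\ y>0\}\setminus\{y>T,\ x\geq X(y)\}.
\ee

To locate $Z(1)$, put $\Lambda(t)=\ln\frac{q(t)+1}{q(t)-1}$, for which $\Lambda'(t)=-\pi/\sinh(\pi t/2)$. Integrating (\ref{eqzprime}) over $[0,1]$ gives
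\be
Z(1)=\frac1\pi\left[T\Lambda(T)+\int_T^\infty\Lambda(t)\,\D t\right]=a(\gamma).
\ee
We write $a$ for this number.

\medskip\noindent\emp{The function $U$.} Regard $\zeta$ and $k$ as functions of $z=Z(w)$ on the closure of $\Omega_+$. Let $U$ be the harmonic function with $U_x-iU_y=k$ and $U(a)=I(a)$. Since $k=z-\zeta$,
\be
U_x=x-\re\zeta,\qquad U_y=\im\zeta-y\geq0.
\ee
We read off its behavior on each part of the boundary.
\begin{itemize}
\item On the imaginary axis, $U_x=0$.
\item On $[a,\infty)$, we have $\re\zeta=1$, so $U=I$.
\item On $(0,a)$, we have $\zeta\in(0,1)$, so $U_y=0$ and $(U-I)_x=1-\zeta>0$. Hence $U<I$ on $[0,a)$.
\item On $\Gamma$, we have $\zeta=1+iy$, so $\nabla U=(x-1,0)=\nabla h$. Hence $U-h$ is constant on $\Gamma$.
\end{itemize}
To find the constant, integrate $U_y$ from $X(t)$ to $X(t)+it$ and let $t\downarrow T$. This segment goes to infinity with bounded imaginary part, so $w\to q(T)$ and $\zeta\to1+iT$ uniformly on it. The constant is thus
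\be
\int_0^T(T-y)\,\D y=\gamma.
\ee

Next we check that $U\leq\gamma+h$ on $\Omega_+$. For $x>1$, this holds because $U$ increases along the vertical line until that line meets $\Gamma$. For $0\leq x\leq1$, the decay of $k$ gives $U(x+iy)-U(X(y)+iy)\to0$ as $y\to\infty$, so $U(x+iy)$ increases to $\gamma$.

Set $U=\gamma+h$ beyond $\Gamma$, and extend $U$ evenly in $x$ and in $y$. Its gradient is continuous across $\Gamma$, the imaginary axis and $(-a,a)$. Across the rest of the real axis, $U_y$ has a nonnegative jump. Hence $U$ is continuous and subharmonic on $\cplx$. It is harmonic on the domain $\Omega$ lying between the four reflections of $\Gamma$, with the real half-lines $|x|\geq a$ removed.

\medskip\noindent\emp{Identification with the envelope.} Let $u$ be $\gamma$-admissible. Then $u\leq U$ on $\partial\Omega$, where $U$ equals $I$ or $\gamma+h$. Also, $u(z)-U(z)\leq\gamma+h(x)-U(x)$, which is bounded above. The extended maximum principle gives $u\leq U$ on $\Omega$, and so $I_\gamma\leq U$ on $\reals$.

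Conversely, fix $0<\theta<1$ and take $C=[-R,R]$, so that $h_C=h$ for $|x|\leq R+1$. If $R$ is large, then $(1-\theta)U<h_C$ near $|x|=R$. The function equal to $\max\{(1-\theta)U,h_C\}$ for $|x|\leq R$, and to $h_C$ elsewhere, is then $\gamma$-admissible. Letting $\theta\to0$ gives $I_\gamma=U$ on $\reals$.
\end{proof}

\subsection{Rate functions with a flat convex hull}

Our second example is a barrier between two coexisting values, placed at $0$ and $\pi$. Let $I=\infty$ outside $[0,\pi]$ and
\be
I(x)=\sum_{j\geq1}b_j\sin jx\geq0\quad\text{on }[0,\pi],\qquad\sum_jj|b_j|<\infty.
\label{eqflat}
\ee
All these functions have $\lambda(k)=\max\{0,\pi k\}$, so $\lambda$ says nothing about the $b_j$'s.

\begin{theorem}\label{thmflat}
For (\ref{eqflat}) and $\gamma>0$, we have $I_\gamma=I$ if and only if $\gamma\geq\gamma_0$, where
\be
\gamma_0=\frac\pi2\max_{0\leq x\leq\pi}\Big\{\sin x\sum_jjb_j\sin jx\Big\}.
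\ee
\end{theorem}

The whole LDP is thus determined for $\gamma>\gamma_0$ and is not determined for $\gamma<\gamma_0$. For the barrier $I(x)=H\sin x$ of height $H$, the threshold is $\pi H/2$.

\begin{proof}
On the strip $0<x<\pi$, put
\be
U(z)=\frac{2\gamma}\pi\arctan\frac{\sinh|y|}{\sin x}+\sum_jb_j\,\E^{-j|y|}\sin jx.
\ee
This bounded function is harmonic in each half-strip. It equals $I$ on the real axis and $\gamma$ on the sides, and
\be
U_y(x+i0)=\frac{2\gamma}{\pi\sin x}-\sum_jjb_j\sin jx.
\label{eqnormal}
\ee
By the extended maximum principle, every $\gamma$-admissible $u$ satisfies $u\leq U$ on the strip.

If $\gamma<\gamma_0$, then (\ref{eqnormal}) is negative at some $s$. The mean of $U$ over the circle of radius $r$ about $s$ is $I(s)+\frac2\pi r\,U_y(s+i0)+o(r)$. This mean bounds $u(s)$ for every admissible $u$, so $I_\gamma(s)<I(s)$.

If $\gamma\geq\gamma_0$, then $U$ is subharmonic on the strip, and so $U\leq\gamma$. Given $\vep>0$, take $t<1$ close to $1$. The function $V(z)=U(\frac\pi2+t(z-\frac\pi2))-\vep$ is then subharmonic on a wider strip and lies below $I$ on $[0,\pi]$. For $C=[-R,R]$, we have $h_C(x)=R\,\mathrm{dist}(x,[0,\pi])$, which exceeds $\gamma$ near the sides of the wider strip if $R$ is large. Thus $\max\{V,h_C\}$, continued by $h_C$, is $\gamma$-admissible. Letting $t\to1$ and then $\vep\to0$ gives $I_\gamma=I$.
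\end{proof}

\subsection{High precision and small windows}
\label{secwindow}

In both settings, $I_\gamma$ increases to $I$ as $\gamma\to\infty$. Indeed, let $s\in\Delta$ and $0<b<I(s)$, and choose $r$ such that $I>b$ on $Q(s,r)$. Take $v$ from Lemma~\ref{lempeak} with $\kappa=r/b$. Then $(b/r)v$ equals $b$ at $s$ and is admissible for large $\gamma$.

More can be said for bounded variables. The Gaussian ensemble \cite{cett,methods} recovers $I$ at points having a \emp{supporting parabola}, that is, at points $s$ with $I(s)<\infty$ such that
\be
I(x)\geq I(s)+p\cdot(x-s)-g|x-s|^2,\qquad x\in\Delta,
\label{eqparab}
\ee
for some vector $p$ and some $g\geq0$. All such points have a finite threshold.

\begin{theorem}
If $\Delta$ is compact and (\ref{eqparab}) holds, then $\gamma^*(s)<\infty$ for every window $K$.
\end{theorem}

\begin{proof}
For $0<\delta\leq1$, put $\xi_j(z)=(\E^{\delta(z_j-s_j)}-1)/\delta$. On $\Delta$, uniformly in $\delta$, we have $\xi=x-s+O(|x-s|^2)$, and $|\xi|$ is comparable to $|x-s|$. There are therefore positive constants $g'$ and $A$, independent of $\delta$, such that $P=p\cdot\xi-g'\sum_j\xi_j^2$ satisfies
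\be
-A\leq P(x)\leq p\cdot(x-s)-g|x-s|^2,\qquad x\in\Delta.
\ee
The psh function $u=\max\{0,\ I(s)+A\ln|1+P/A|\}$ then lies below $I$ and equals $I(s)$ at $s$. It is bounded by a constant plus $2A\delta|\re z|$. Choose $\delta$ so that $K$ contains the closed ball of radius $2A\delta$ about $0$. Then $u$ is admissible for some finite $\gamma$.
\end{proof}

\subsection{Numerical estimation of rate functions}

The sample mean and empirical generating function methods of \cite[Sec.~5]{notes} end with a Legendre transform, whose limit is the convex hull however accurate the input is. Our results suggest another last step. Suppose that $W_n$ has been computed with valid relative error bars of size $\E^{-\gamma n+o(n)}$, uniformly on each $C$.
\begin{enumerate}
\item Choose any law $\nu_n$ on $\Delta$ whose generating function lies within the error bars. The constraints are linear in $\nu_n$, and the true law satisfies them.
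\item Estimate $I(s)$ by $-\frac1n\ln\nu_n(B(s,r))$, letting $n\to\infty$ and then $r\to0$.
\end{enumerate}

By Theorem~\ref{thmge}(b), this estimate converges to $I(s)$ at every continuity point with $\gamma^*(s)<\gamma$, whichever $\nu_n$ is chosen. No method can guarantee the same when $\gamma^*(s)>\gamma$, since two sequences with different rates at $s$ then fit the same data on every fixed $C$. Because the precision required is exponential, these statements mainly concern asymptotic expansions and deterministic calculations, such as those based on tilted matrices.

\subsection{Exercises}

\noindent\textbf{4.5.1.}$^{[10]}$ (Variance) Let the $X_i$'s of the Gaussian mixture have variance $\sigma^2$. Show by scaling that $a(\gamma)$ is replaced by $a(\sigma^2\gamma)$.

\medskip\noindent\textbf{4.5.2.}$^{[15]}$ (Parabolic barrier) Apply Theorem~\ref{thmflat} to $I(x)=x(\pi-x)$, and show that $\gamma_0$ is four times Catalan's constant.

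\medskip\noindent\textbf{4.5.3.}$^{[50]}$ (Lattice variables) Find the analogue of $I_\gamma$ when $nS_n$ is known in advance to take integer values.

\appendix
\section{Construction of the test functions}
\label{apptest}

We prove Lemma~\ref{lemtest} using \emp{H\"ormander's Theorem} \cite[Thm.~4.4.2]{hormander}. It states that if $\varphi$ is psh on $\cplx^d$, possibly taking the value $-\infty$, and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2\E^{-\varphi}<\infty$, then $\bar\partial w=\omega$ has a solution with
\be
\int|w|^2\,\E^{-\varphi}(1+|z|^2)^{-2}\leq\int|\omega|^2\,\E^{-\varphi}.
\ee
The use of a logarithmic pole to prescribe the value at one point is a standard device due to Bombieri; see \cite[Sec.~4.4]{hormander}.

Let $C_0$ be the set appearing in (\ref{eqadm}) for $u$, and let $C$ be a compact convex neighborhood of $C_0$ in $K$. Choose a closed cube $Q$ containing $s$, outside which $\gamma+h_{C_0}(x)+|x|\leq h(x)$. Choose $0<\delta<1$ such that $\delta\max_{C_0}|k|\leq\vep$, and such that $u$ varies by at most $\vep$ on each complex ball of radius $\delta$ centered in $Q$. Below, $c$ and $N$ denote constants that do not depend on $m$.

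\medskip\noindent\emp{An entire function.} Let $\chi$ be smooth, supported in the complex ball $B(s,\delta)$, and equal to $1$ near $s$. Apply the theorem with $\omega=\bar\partial\chi$ and $\varphi=mu+2d\ln|z-s|$. The right-hand side is at most $c\,\E^{-m(u(s)-\vep)}$. The solution $w$ is holomorphic near $s$, where $|z-s|^{-2d}$ is not integrable, so $w(s)=0$. The entire function $g=\E^{mu(s)/2}(\chi-w)$ thus satisfies
\be
g(s)^2=\E^{mu(s)},\qquad\int|g|^2\,\E^{-mu}(1+|z|)^{-2d-4}\leq c\,\E^{m\vep}.
\ee
By the mean value inequality,
\be
|g(z)|^2\leq c\,(1+|z|)^{2d+4}\exp\Big(m\vep+m\sup_{B(z,\delta)}u\Big).
\label{eqg}
\ee

Now define
\be
f(z)=g(z)\,\overline{g(\bar z)}\,\prod_{j=1}^d\left(\frac{\sinh(z_j-s_j)}{z_j-s_j}\right)^{2d+6}.
\ee
This function is entire, is nonnegative on $\reals^d$, and has $f(s)=\E^{mu(s)}$. From (\ref{eqg}), (\ref{eqadm}) and $|\sinh\zeta/\zeta|\leq c\,\E^{|\re\zeta|}/(1+|\zeta|)$, we get
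\be
|f(x+iy)|\leq c\,\E^{m[\gamma+2\vep+h_{C_0}(x)]+N|x|}\prod_j(1+|y_j|)^{-2}.
\label{eqf}
\ee
Using (\ref{eqg}) on $Q$ and (\ref{eqf}) outside $Q$, we conclude that $f\leq\E^{m(I+3\vep)}$ on $\reals^d$ for large $m$.

\medskip\noindent\emp{Its representation by real exponentials.} By (\ref{eqf}) and Cauchy's Theorem, the integral
\be
\hat f(\xi)=(2\pi)^{-d}\int_{\reals^d}f(x+iy)\,\E^{-\xi\cdot(x+iy)}\,\D y,\qquad\xi\in\reals^d,
\ee
does not depend on $x$. It is real because $f(\bar z)=\overline{f(z)}$, and
\be
|\hat f(\xi)|\leq c\,\E^{m(\gamma+2\vep)}\exp\inf_x\{mh_{C_0}(x)+N|x|-\xi\cdot x\}.
\ee
Write $N|x|=\max_{|\eta|\leq N}\eta\cdot x$. By the minimax theorem, the infimum equals
\be
\max\{-m\lambda(k):k\in C_0,\ |\xi-mk|\leq N\},
\ee
and is $-\infty$ if there is no such $k$. For large $m$, the function $k\mapsto\hat f(mk)$ is therefore supported in $C$. Since $\lambda$ is Lipschitz on $C$,
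\be
|\hat f(mk)|\leq c\,\E^{m[\gamma+2\vep-\lambda(k)]}.
\ee

Fourier inversion gives $f(x)=\int\E^{mk\cdot x}\rho(\D k)$ with $\rho(\D k)=m^d\hat f(mk)\,\D k$. For large $m$, the last bound yields $\int\E^{m\lambda}\D|\rho|\leq\E^{m(\gamma+3\vep)}$. Replacing $\vep$ by $\vep/3$ completes the proof. \qed

\end{document}
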